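\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Algebraic Weingarten surfaces]{An algebraic surface with second fundamental form of constant length is a plane, a sphere, or a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a piece of a real algebraic surface in Euclidean $3$-space whose second fundamental form has constant length lies in a plane, a sphere, or a circular cylinder. More generally, we show that on every algebraic Weingarten surface the function $\exp\int dH/\sqrt{H^2-K}$ is algebraic. This also excludes algebraic surfaces from several other classical families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

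A \emph{Weingarten surface} is a surface whose principal curvatures $\kappa_1,\kappa_2$ are tied by a relation. If such a surface is algebraic, then so is the relation. Which relations arise in this way?

Some certainly do: there are algebraic surfaces of revolution, tubes around algebraic curves, and the algebraic minimal surfaces of Weierstrass and Lie. In the negative direction, Barbosa and do Carmo \cite{BdC} proved that spheres and cylinders are the only regular algebraic surfaces of nonzero constant mean curvature. Perdomo and Tkachev \cite{PT} excluded cubic hypersurfaces of nonzero constant mean curvature.

Another basic relation is $\kappa_1^2+\kappa_2^2=\mathrm{const}$, meaning that the second fundamental form has constant length. Barreto, Fontenele, and Hartmann classified the complete surfaces of revolution with this property and found an infinite family of non-embedded ones. They asked whether there is a compact example other than the round sphere, embedded or immersed \cite[Question~1.3]{BFH}. We settle this for algebraic surfaces of any degree, without even using compactness.

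By a \emph{surface} we mean a connected immersed $C^\infty$ surface. It is \emph{algebraic} if it is contained in a $2$-dimensional real algebraic set, which may have arbitrary singularities.

\begin{theorem}\label{length}
If the second fundamental form of an algebraic surface in $\mathbb{R}^3$ has constant length, then the surface is a piece of a plane, a sphere, or a circular cylinder.
\end{theorem}

We deduce this from a result on arbitrary relations. Call an irreducible algebraic curve $\Gamma\subset\mathbb{C}^2$ a \emph{curvature diagram} of a surface if, on some connected open piece without umbilics, the point $(\kappa_1,\kappa_2)$ stays on $\Gamma$ and is not constant. Put $H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$, and consider the rational $1$-form
\[
\theta=\frac{d\kappa_1+d\kappa_2}{\kappa_1-\kappa_2}=\frac{dH}{\sqrt{H^2-K}}
\]
on $\Gamma$.

\begin{theorem}\label{main}
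If $\Gamma$ is a curvature diagram of an algebraic surface in $\mathbb{R}^3$, $\mathbb{S}^3$, or $\mathbb{H}^3$, then $k\theta=df/f$ for some positive integer $k$ and some nonzero rational function $f$ on $\Gamma$.
\end{theorem}

Here $\mathbb{S}^3$ and $\mathbb{H}^3$ are the standard quadrics in $\mathbb{R}^4$ and $\mathbb{R}^{3,1}$. On a circle centered at the origin, $\theta$ is the differential of the polar angle, and this is how Theorem~\ref{length} follows.

For a surface of revolution in $\mathbb{R}^3$ Theorem~\ref{main} is easy, because the distance $b$ to the axis is an algebraic function satisfying $db/b=d\kappa_2/(\kappa_1-\kappa_2)$. On a general Weingarten surface a solution $b$ of this equation is only an integrating factor for a family of curvature lines. Integrating factors of algebraic $1$-forms can be transcendental, as $dy-y\,dx$ shows. To rule this out, we complexify the surface and study the level curves of the principal curvatures. If $b$ is transcendental, then one of the curvature-line coordinates has a pole on these curves. An expansion at that pole shows that the Gauss--Weingarten equations have at most $3$ independent algebraic solutions, whereas the ambient space supplies $4$.

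Hopf \cite{Hopf} and Voss \cite{Voss} found arithmetic restrictions on the slope of the curvature diagram at an umbilic of an analytic Weingarten surface; see \cite{Cheng} for recent work. Theorem~\ref{main} gives a global counterpart. For an algebraic surface the slope is rational at all complex points of the diagram on the diagonal and at infinity, whether or not the real surface attains them (Theorem~\ref{slopes}). Consequently there are no nontrivial algebraic surfaces of constant astigmatism \cite{BM}, none with a linear relation $\kappa_1=m\kappa_2+C$ \cite{LP} and irrational $m$, and none with a relation $H=F(H^2-K)$ \cite{Bryant} and a nonconstant polynomial $F$ (Theorem~\ref{classes}).

Two limitations should be stated. We do not answer the question of \cite{BFH} for non-algebraic surfaces. Also, we prove only that the condition of Theorem~\ref{main} is necessary. It is satisfied by the relations $H=\mathrm{const}$ and $K=\mathrm{const}$, so it gives no information on them.

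Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{length} and~\ref{main}. Section~\ref{sec:variations} gives the other consequences and some examples.

\section{Proofs}\label{sec:proofs}

Let $\Phi$ be an algebraic surface with a curvature diagram $\Gamma$, and let $c\in\{0,1,-1\}$ be the curvature of the ambient space. Replace $\Phi$ by a small piece without umbilics which lies in the nonsingular part of the algebraic set and on which $(\kappa_1,\kappa_2)\in\Gamma$ is still nonconstant. Denote by $x$ the position vector, by $N$ a unit normal, and by $e_1,e_2$ unit principal vectors. The Gauss--Weingarten equations read
\begin{equation}\label{frame}
\begin{aligned}
dx&=\omega_1e_1+\omega_2e_2, & de_1&=\omega e_2+\omega_1(\kappa_1N-cx),\\
dN&=-\kappa_1\omega_1e_1-\kappa_2\omega_2e_2, & de_2&=-\omega e_1+\omega_2(\kappa_2N-cx),
\end{aligned}
\end{equation}
where $\omega_1,\omega_2,\omega$ are $1$-forms and $\omega_1\wedge\omega_2\ne0$. Their compatibility conditions are
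\begin{gather}
d\omega_1=\omega\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega,\label{torsion}\\
d\kappa_1\wedge\omega_1=(\kappa_2-\kappa_1)\,d\omega_1,\qquad
d\kappa_2\wedge\omega_2=(\kappa_1-\kappa_2)\,d\omega_2,\label{codazzi}\\
d\omega=-(c+K)\,\omega_1\wedge\omega_2.\label{gauss}
\end{gather}

The functions $\kappa_1,\kappa_2$ and the components of $x,N,e_1,e_2$ are algebraic. Over $\mathbb{C}$ they generate the field of rational functions of a smooth complex projective surface $S$. The forms $\omega_i=\langle dx,e_i\rangle$ and $\omega=\langle de_1,e_2\rangle$ are rational on $S$, and \eqref{frame}--\eqref{gauss} hold there. After blowing up $S$ and taking the Stein factorization of the map $(\kappa_1,\kappa_2)$, we get a morphism $\pi\colon S\to T$ with connected fibers onto a smooth projective curve, such that $\kappa_1,\kappa_2$ are rational functions on $T$.

Fix a nonconstant rational function $\tau$ on $T$. A function on a disc in $T$ is called \emph{algebraic} if it is algebraic over $\mathbb{C}(\tau)$. An irreducible curve in $S$ is \emph{horizontal} if it is not contained in a fiber of $\pi$.

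Define rational functions $\alpha,\beta$ and nonzero multivalued functions $a,b$ on $T$ by
\[
\frac{da}{a}=\frac{d\kappa_1}{\kappa_2-\kappa_1}=\alpha\,d\tau,\qquad
\frac{db}{b}=\frac{d\kappa_2}{\kappa_1-\kappa_2}=\beta\,d\tau .
\]
Subtracting and adding these equations we get
\begin{equation}\label{ab}
\theta=d\log(b/a),\qquad (\kappa_1-\kappa_2)\,ab=\mathrm{const}\ne0 .
\end{equation}
In particular, $a$ is algebraic if and only if $b$ is. By \eqref{codazzi} the forms $\omega_1/a$ and $\omega_2/b$ are closed. This is the classical construction of curvature-line coordinates on a Weingarten surface by quadratures; see \cite[Chapter~VIII]{Eisenhart}.

\begin{lemma}\label{algebraic}
The functions $a$ and $b$ are algebraic.
\end{lemma}

We argue by contradiction. \emph{In Claims~\ref{pole}--\ref{growth} we assume that $a$ and $b$ are not algebraic.} Then $b^r$ is not algebraic for any rational $r\ne0$, and $\beta\ne0$. Also
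\begin{equation}\label{nonflat}
c+K\not\equiv0 .
\end{equation}
Indeed, $\kappa_2$ is nonconstant because $\beta\ne 0$, and $\kappa_1=-c/\kappa_2$ would give $b=\mathrm{const}\cdot(c+\kappa_2^2)^{-1/2}$.

The first claim uses two theorems of Deligne. Let $S^\circ\to T^\circ$ be a smooth projective morphism onto a smooth connected complex algebraic curve, and let $Y$ be a fiber.
\begin{itemize}
\item[(D1)] If a line in $H^1(Y,\mathbb{C})$ is invariant under the monodromy, then the monodromy acts on it through a finite group \cite[Corollaire~4.2.8(iii)(b)]{Deligne}.
\item[(D2)] Each monodromy invariant class in $H^1(Y,\mathbb{C})$ extends to any smooth projective compactification of $S^\circ$ \cite[Th\'eor\`eme~4.1.1]{Deligne}.
\end{itemize}

\begin{claim}\label{pole}
At least one of the $2$-forms $\omega_1\wedge d\tau$, $\omega_2\wedge d\tau$ has a pole along a horizontal curve.
\end{claim}

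\begin{proof}
Suppose not. Since $\omega_1\wedge\omega_2\ne0$, one of the two forms is nonzero, say $\omega_2\wedge d\tau$. Remove finitely many points from $T$ so that over the remaining curve $T^\circ$ the following holds: $\pi$ is smooth, $db/b$ is holomorphic, no fiber lies in the polar locus of $\omega_2$, and $\omega_2$ restricts to a nonzero holomorphic form on each fiber $Y$.

Any $1$-cycle in a fiber can be moved off the polar locus of $\omega_2$ and then transported to the nearby fibers. Since $\omega_2/b$ is closed, its integral over the cycle does not change. Thus the class $[\omega_2|_Y]/b$ is locally constant. Along a loop in $T^\circ$ it is multiplied by the same constant as $1/b$. By (D1), $b$ becomes single-valued on a finite unramified cover of $T^\circ$, and the class becomes invariant.

Let $S'$ be a smooth projective compactification of the family pulled back to this cover. By (D2) our class extends to $S'$. It has type $(1,0)$, and restriction respects the Hodge decomposition, so it is the restriction of a holomorphic $1$-form $\varphi$ on $S'$. The classes of $\omega_2/b$ and $\varphi$ are locally constant, hence they agree on all the fibers. Holomorphic $1$-forms on a compact curve are determined by their classes. Therefore
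\[
b=\frac{\omega_2\wedge d\tau}{\varphi\wedge d\tau}
\]
is a rational function on $S'$, constant on the fibers. Thus $b$ is algebraic, a contradiction.
\end{proof}

Fix a horizontal curve $D$ given by Claim~\ref{pole}. Renumbering the principal curvatures if necessary, assume that the order of the pole of $\omega_2\wedge d\tau$ along $D$ is at least that of $\omega_1\wedge d\tau$. Then
\begin{equation}\label{AB}
\omega_1=A\,d\tau+B\,\omega_2
\end{equation}
for some rational functions $A\ne0$ and $B$ on $S$, and $B$ has no pole along $D$. Substituting $d\omega_1=\alpha\,d\tau\wedge\omega_1$ and $d\omega_2=\beta\,d\tau\wedge\omega_2$ into \eqref{torsion} we find
\begin{equation}\label{G}
\omega=\alpha B\,d\tau+G\,\omega_2,\qquad\text{where}\quad G=\frac{\beta+\alpha B^2}{A}.
\end{equation}

From now on we work near a generic point of $D$, with fixed branches of $a$ and $b$.

\begin{claim}\label{expansion}
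We have $\omega_2=b\,dv$, where $v$ is meromorphic and has a pole of some order $j\ge1$ along $D$. Each nonzero rational function on $S$ has an expansion
\[
F=F_0(\tau)\,v^{r}+F_1(\tau)\,v^{r-1/j}+\dots,\qquad r\in\tfrac1j\mathbb{Z},\quad F_0\ne0,
\]
in which $F_0/b^{\,r}$ is algebraic.
\end{claim}

\begin{proof}
Take a rational function $s$ on $S$ with a simple zero along $D$. Since $D$ is horizontal, $(\tau,s)$ are local coordinates at a generic point of $D$. The Laurent coefficients in $s$ of a rational function on $S$ are rational functions on $D$, because they are obtained by multiplication by powers of $s$, differentiation in $s$, and restriction to $D$. Hence they are algebraic functions of $\tau$.

The form $\omega_2/b$ is closed, so its residue along $D$ is a constant. This constant times $b$ is the coefficient of $ds/s$ in $\omega_2$, which is algebraic. Thus the residue vanishes, and $\omega_2/b=dv$ with $v$ meromorphic. By the choice of $D$ the derivative $\partial v/\partial s$ has a pole. So $v=v_0(\tau)s^{-j}+\dots$ with $j\ge1$ and $v_0\ne0$. The function $bv_0$ is algebraic, since $-jbv_0$ is the coefficient of $s^{-j-1}ds$ in $\omega_2$.

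Near a point where $v_0\ne0$, the functions $\tau$ and $v^{-1/j}$ are local coordinates, which gives the expansion. If $F=h(\tau)s^{-jr}+\dots$, then $F_0=hv_0^{-r}$. Hence $F_0/b^{\,r}=h\,(bv_0)^{-r}$ is algebraic.
\end{proof}

For any series of this form call $r=\deg F$ the \emph{degree} and $F_0$ the \emph{leading coefficient}, and set $\deg0=-\infty$. All partial derivatives below are taken in the coordinates $(\tau,v)$. The operator $\partial_\tau$ does not increase the degree. The operator $\partial_v$ lowers it by at least $1$, and by more than $1$ if the degree is zero.

\begin{claim}\label{degrees}
We have $\deg A\le0$ and $\deg B<-1$.
\end{claim}

\begin{proof}
By \eqref{AB} and \eqref{G}, the Gauss equation \eqref{gauss} takes the form
\[
\partial_\tau(bG)-\alpha\,\partial_vB=-(c+K)\,bA .
\]
We know that $\deg B\le0$, hence $\deg G\le-\deg A$. If $\deg A>0$, then the left-hand side has negative degree, while by \eqref{nonflat} the right-hand side has positive degree. Thus $\deg A\le0$.

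Since $\omega_1/a$ is closed, we have
\[
\partial_\tau(bB/a)=\partial_v(A/a).
\]
The right-hand side has degree less than $-1$. Suppose that $q=\deg B\ge-1$, and let $B_0$ be the leading coefficient of $B$. Then $bB_0/a$ is a nonzero constant. But $B_0/b^{\,q}$ is algebraic by Claim~\ref{expansion}, and $ab$ is algebraic by \eqref{ab}. So $b^{\,q+2}$ is algebraic, although $q+2>0$. This contradiction shows that $\deg B<-1$.
\end{proof}

Let $L$ be the space of complex affine functions on $\mathbb{R}^3$ if $c=0$, and the space of complex linear functions on the ambient $4$-dimensional vector space if $c=\pm1$. In both cases $\dim L=4$. For $\ell\in L$ put
\[
X=\ell(x),\qquad n=d\ell(N),\qquad p_1=d\ell(e_1),\qquad p_2=d\ell(e_2).
\]
These are rational functions on $S$ depending linearly on $\ell$. If $X\equiv n\equiv0$, then $p_1\equiv p_2\equiv0$ by \eqref{frame}, and hence $\ell=0$. Equations \eqref{frame}, \eqref{AB}, \eqref{G} give
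\begin{align}
\partial_\tau X&=Ap_1, & \partial_vX&=b\,(Bp_1+p_2),\label{eqX}\\
\partial_\tau n&=-\kappa_1Ap_1, & \partial_vn&=-b\,(\kappa_1Bp_1+\kappa_2p_2),\label{eqn}\\
\partial_\tau p_2&=-\alpha Bp_1, & \partial_vp_2&=b\,(\kappa_2n-cX-Gp_1).\label{eqp}
\end{align}
By Claim~\ref{degrees} the function $\beta+\alpha B^2$ has degree $0$ and leading coefficient $\beta$. So the last equation can be rewritten as
\begin{equation}\label{p1}
p_1=\frac{A}{\beta+\alpha B^2}\Bigl(\kappa_2n-cX-\frac{\partial_vp_2}{b}\Bigr).
\end{equation}

\begin{claim}\label{growth}
Let $\ell\ne0$ and $r=\max\{\deg X,\deg n\}$. Then either $r=0$ and $\deg p_2\le-1$, or $r=1$, $\deg p_2=0$, and the leading coefficient of $p_2$ is constant.
\end{claim}

\begin{proof}
By \eqref{p1}, the second equation in \eqref{eqX}, and Claim~\ref{degrees},
\[
\deg p_1\le\max\{r,\ \deg p_2-1\},\qquad \deg p_2\le\max\{r-1,\ \deg p_1-1\}.
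\]
Hence $\deg p_1\le r$, $\deg p_2\le r-1$, and $\deg(Bp_1)<r-1$. If $r=0$, we are done.

Suppose that $r\ne0$. Let $X_0,n_0$ be the coefficients of $v^r$ in $X,n$, and let $P$ be the coefficient of $v^{r-1}$ in $p_2$. Compare the coefficients of $v^{r-1}$ in the second equations of \eqref{eqX} and \eqref{eqn} and in the first equation of \eqref{eqp}. We get
\[
rX_0=bP,\qquad rn_0=-\kappa_2bP,\qquad dP/d\tau=0 .
\]
Since $(X_0,n_0)\ne(0,0)$, it follows that $P$ is a nonzero constant. By Claim~\ref{expansion} the function $P/b^{\,r-1}$ is algebraic, so $r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{algebraic}]
Suppose that $a$ and $b$ are not algebraic. By Claim~\ref{growth} the coefficient of $v^0$ in $p_2$ is a constant for each $\ell\in L$. It is a linear functional on $L$, and its kernel $L_0$ has dimension at least $3$. By the same claim, $r=0$ for each nonzero $\ell\in L_0$.

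For $\ell\in L_0$ denote by $X_0,n_0,A_0$ the coefficients of $v^0$ in $X,n,A$, where possibly $A_0=0$. Since $r=0$, the linear map $\ell\mapsto(X_0,n_0)$ is injective on $L_0$. Substitute \eqref{p1} into the first equations of \eqref{eqX} and \eqref{eqn}, and take the coefficients of $v^0$:
\[
\frac{dX_0}{d\tau}=\frac{A_0^2}{\beta}\,(\kappa_2n_0-cX_0),\qquad
\frac{dn_0}{d\tau}=-\frac{\kappa_1A_0^2}{\beta}\,(\kappa_2n_0-cX_0).
\]
This linear system does not depend on $\ell$, and its solutions form a $2$-dimensional space. Hence $\dim L_0\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{algebraic} the function $g=b/a$ is algebraic over the field $\mathbb{C}(\Gamma)$, say of degree $k$. By \eqref{ab} we have $dg/g=\theta$. Since $\theta$ is rational on $\Gamma$, all the conjugates of $g$ satisfy the same equation. Their product $f$ is rational on $\Gamma$ and satisfies $df/f=k\theta$.
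\end{proof}

To pass from small pieces to the whole surface we need one more observation.

\begin{claim}\label{global}
Suppose that the principal curvatures of an algebraic surface satisfy a nontrivial polynomial relation $W(\kappa_1,\kappa_2)=0$. If no irreducible component of the curve $W=0$ is a curvature diagram of the surface, then the principal curvatures are constant.
\end{claim}

\begin{proof}
Let $Z$ be a $2$-dimensional algebraic set containing the surface. The nonsingular points of $Z$ form an open dense part of the surface, and this part is real analytic. A small piece of it without umbilics is mapped by $(\kappa_1,\kappa_2)$ into one component of the curve $W=0$. By assumption this map is constant. On a totally umbilical piece the principal curvatures are constant as well.

The functions $H^2$ and $K$ are rational on each irreducible component of $Z$ containing an open piece of the surface. Hence they are constant on each such component. So they take finitely many values on a dense subset of the surface, and by continuity and connectedness they are constant.
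\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Let $\kappa_1^2+\kappa_2^2=R^2$. If $R=0$, the surface is a piece of a plane. Otherwise the relation defines an irreducible conic $\Gamma$. Put $\kappa_1=R\cos\phi$ and $\kappa_2=R\sin\phi$. Then
\[
\theta=\frac{R(\cos\phi-\sin\phi)\,d\phi}{R(\cos\phi-\sin\phi)}=d\phi=\frac{dz}{iz},
\]
where $z=e^{i\phi}$ is a rational parameter on $\Gamma$. Thus $\theta$ has residues $\pm i$ at the two points of $\Gamma$ at infinity. The residues of $df/f$ are integers, so by Theorem~\ref{main} the conic is not a curvature diagram. By Claim~\ref{global} the principal curvatures are constant. It is classical that a surface in $\mathbb{R}^3$ with constant principal curvatures is a piece of a plane, a sphere, or a circular cylinder.
\end{proof}

\section{Variations}\label{sec:variations}

In this section the ambient space is any of $\mathbb{R}^3$, $\mathbb{S}^3$, $\mathbb{H}^3$, unless specified. First we extract from Theorem~\ref{main} a test which can be read off from the equation of the diagram. Call a binary form in $\kappa_1,\kappa_2$ \emph{admissible} if it is a constant multiple of a product of linear forms with integer coefficients, none of them proportional to $\kappa_1-\kappa_2$.

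\begin{theorem}\label{slopes}
Let a curvature diagram of an algebraic surface be given by an irreducible polynomial $W(\kappa_1,\kappa_2)$. Then the homogeneous part of $W$ of the highest degree is admissible. For each $\kappa\in\mathbb{C}$ with $W(\kappa,\kappa)=0$, the homogeneous part of $W(\kappa+\kappa_1,\kappa+\kappa_2)$ of the lowest degree is admissible.
\end{theorem}

\begin{proof}
Each root $c_1:c_2$ of one of these binary forms corresponds to a branch of the diagram
\[
\kappa_i=\kappa+c_it^{\,j}+O(t^{\,j+1}),\qquad i=1,2 .
\]
Here $j>0$ for a branch through $(\kappa,\kappa)$, while $j<0$ and $\kappa=0$ for a branch at infinity. By Theorem~\ref{main} the form $\theta$ has at most a simple pole at $t=0$, with a rational residue.

If $c_1=c_2$, then $d(\kappa_1+\kappa_2)/dt$ has order exactly $j-1$ and $\kappa_1-\kappa_2$ has order at least $j+1$. So the pole is not simple, which is impossible. Hence $c_1\ne c_2$, and the residue equals $j(c_1+c_2)/(c_1-c_2)$. Since it is rational, so is the point $c_1:c_2$.
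\end{proof}

\begin{theorem}\label{classes}
An algebraic surface satisfying one of the following relations has constant principal curvatures:
\begin{enumerate}
\item $\kappa_1^2+\kappa_2^2=C$;
\item $\kappa_1-\kappa_2=C$, where $C\ne0$;
\item $1/\kappa_1-1/\kappa_2=C$, where $C\ne0$ \textup{(constant astigmatism)};
\item $\kappa_1=m\kappa_2+C$, where $m$ is irrational;
\item $H=F(H^2-K)$, where $F$ is a nonconstant polynomial.
\end{enumerate}
In particular, no algebraic surface in $\mathbb{R}^3$ satisfies \textup{(3)}.
\end{theorem}

\begin{proof}
The case $C\le0$ in (1) is trivial. In all the other cases the relation defines an irreducible curve. In (1), (2), (4), (5) the parts of the highest degree are proportional to
\[
\kappa_1^2+\kappa_2^2,\qquad \kappa_1-\kappa_2,\qquad \kappa_1-m\kappa_2,\qquad (\kappa_1-\kappa_2)^{2\deg F},
\]
respectively. In (3) the equation is $\kappa_2-\kappa_1-C\kappa_1\kappa_2=0$, and its part of the lowest degree at the origin is $\kappa_2-\kappa_1$. None of these forms is admissible, so Theorem~\ref{slopes} and Claim~\ref{global} apply. Finally, planes, spheres, and cylinders do not satisfy (3).
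\end{proof}

We conclude with three examples. The first one illustrates Theorem~\ref{main}, and the second one shows that it is stronger than Theorem~\ref{slopes}.

\begin{example}
An ellipsoid of revolution in $\mathbb{R}^3$ other than a sphere has the diagram $\kappa_1=\lambda\kappa_2^3$ with a constant $\lambda>0$. Here
\[
\theta=\frac{3\lambda\kappa_2^2+1}{\lambda\kappa_2^3-\kappa_2}\,d\kappa_2=d\log\frac{(\lambda\kappa_2^2-1)^2}{\kappa_2}.
\]
\end{example}

\begin{example}
The curve $H^2-K=H^3+1$ passes the test of Theorem~\ref{slopes}, but it is not a curvature diagram of an algebraic surface.
\end{example}

\begin{proof}
With $q=(\kappa_1-\kappa_2)/2$ this is the elliptic curve $q^2=H^3+1$. All the binary forms in Theorem~\ref{slopes} are proportional to powers of $\kappa_1+\kappa_2$. However, $\theta=dH/q$ is a nonzero holomorphic form on the projective curve, whereas $df/f$ has poles unless it vanishes.
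\end{proof}

The proofs of Theorems~\ref{main} and~\ref{slopes} use only equations \eqref{frame}--\eqref{gauss} on $S$. So they also apply to complex algebraic surfaces in $\mathbb{C}^3$ which are not isotropic and have distinct principal curvatures. The last example shows that for such surfaces the restriction to rational slopes is sharp.

\begin{example}
A constant ratio $\kappa_1/\kappa_2=m\ne1$, with nonconstant $\kappa_2$, occurs on a complex algebraic surface in $\mathbb{C}^3$ if and only if $m$ is rational. For rational $m\ne\frac12,1$ it occurs on the surface
\[
x_1^2+x_2^2+x_3^2=(x_1+ix_2)^{2-2m}.
\]
\end{example}

\begin{proof}
Necessity follows from Theorem~\ref{slopes}. For sufficiency put $w=(1,i,0)$ and $t=\langle w,x\rangle$. The vector $x-(1-m)t^{1-2m}w$ is normal to the surface, and its square equals $\rho^2=(2m-1)t^{2-2m}$. Let $N$ be this vector divided by $-\rho$. Along the curves $t=\mathrm{const}$ we have $dN=-dx/\rho$, so one principal curvature is $\kappa_2=1/\rho$. Further,
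\[
\langle w,dN\rangle=-d(t/\rho)=-\frac{m}{\rho}\,\langle w,dx\rangle ,
\]
so the other one is $\kappa_1=m/\rho$. The ratio $m=\frac12$ is obtained from $m=2$ by renumbering the curvatures.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} H.~Baran, M.~Marvan, \emph{On integrability of Weingarten surfaces: a forgotten class}, J. Phys. A \textbf{42} (2009), 404007; arXiv:1002.0989.

\bibitem{BdC} J.~L.~M.~Barbosa, M.~P.~do Carmo, \emph{On regular algebraic surfaces of $\mathbb{R}^3$ with constant mean curvature}, J. Differential Geom. \textbf{102} (2016), 173--178; arXiv:1403.7029.

\bibitem{BFH} A.~P.~Barreto, F.~Fontenele, L.~Hartmann, \emph{Rotational surfaces with second fundamental form of constant length}, arXiv:1812.08676.

\bibitem{Bryant} R.~L.~Bryant, \emph{Complex analysis and a class of Weingarten surfaces}, arXiv:1105.5589.

\bibitem{Cheng} H.~Cheng, \emph{Umbilic slopes and cubic Weingarten surfaces}, arXiv:2609.19188.

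\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Eisenhart} L.~P.~Eisenhart, \emph{A treatise on the differential geometry of curves and surfaces}, Ginn, Boston, 1909.

\bibitem{Hopf} H.~Hopf, \emph{\"Uber Fl\"achen mit einer Relation zwischen den Hauptkr\"ummungen}, Math. Nachr. \textbf{4} (1951), 232--249.

\bibitem{LP} R.~L\'opez, \'A.~P\'ampano, \emph{Classification of rotational surfaces in Euclidean space satisfying a linear relation between their principal curvatures}, Math. Nachr. \textbf{293} (2020), 735--753.

\bibitem{PT} O.~Perdomo, V.~G.~Tkachev, \emph{Algebraic CMC hypersurfaces of order 3 in Euclidean spaces}, J. Geom. \textbf{110} (2019).

\bibitem{Voss} K.~Voss, \emph{\"Uber geschlossene Weingartensche Fl\"achen}, Math. Ann. \textbf{138} (1959), 42--54.

\end{thebibliography}

\end{document}
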